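\documentclass[a4paper]{article}

\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Rigid branchwise-real trees of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Adam-Day proved that for $2 \leq \kappa \leq \cont^+$ there are rigid
branchwise-real trees in which every point has degree $\kappa$, both with and
without an order-preserving function into the reals. I give a short,
self-contained proof of this theorem. It works in ZFC for every cardinal
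$\kappa \geq 2$, and so answers his question about larger degrees. The trees
are obtained by pruning a tree of step functions. Some of these functions
contain a code for another one, and we prune so that exactly one of the two is
cut. Any non-trivial automorphism then fails along a function which codes its
own image.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Keywords}: branchwise-real tree, rigid tree, \R-tree,
black box, long ray}
\footnotetext{\emph{2020 Mathematics Subject Classification}: 03E05, 06A07,
54F05}}

\section{Introduction}

The subject of this article is rigidity in branchwise-real trees: rooted tree
orders with meets, whose branches are copies of real intervals (precise
definitions are in Section~\ref{sec:background}). Such a tree is \emph{rigid}
when the identity is its only order-automorphism, and \emph{uniformly
$\kappa$-branching} when it splits in exactly $\kappa$ directions above each of
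its points.

These orders were introduced by Favre and Jonsson \cite{FJ} as a counterpart of
\R-trees. A choice of base point orders an \R-tree, and distance from the base
point is then a continuous grading of the order. Adam-Day \cite{AD1} showed
that some branchwise-real trees have no such grading. The familiar \R-trees of
constant valence are very symmetric: the complete ones are homogeneous
\cite{MNO,DP}, and Azuelos \cite{Az} has found uncountably many incomplete
homogeneous ones of each valence at least $3$. In set theory, by contrast,
there is a long tradition of building trees which branch evenly and yet have no
symmetry; see for instance \cite{Av,FH}.

Adam-Day \cite{AD2} carried this tradition over to the continuous setting. He
proved that for $2 \leq \kappa \leq \cont^+$ there are uniformly
$\kappa$-branching, rigid branchwise-real trees, both with and without a
continuous grading, and he asked whether $\kappa$ can exceed $\cont^+$
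\cite[\S\S5--6]{AD2}. His trees are assembled by transfinite recursion from
copies of $(0,\infty)$. These are coloured using a family of $\cont^+$ mutually
generic colourings, which is the source of the bound, and an automorphism is
followed from one copy to the next by means of a rank function.

Here I give a short proof of his theorem which works for every cardinal
$\kappa \geq 2$ (Theorems~\ref{thm:gradable} and~\ref{thm:ungradable}). In
particular, the answer to the question is yes. The proof needs no generic
colourings, no rank functions and no separate case for $\kappa = 2$, and one
rigidity argument serves for both trees. No result of \cite{AD1,AD2} is
assumed.

We start from a tree of $\kappa$-valued step functions and cut it at certain
points of ordinal height. The degrees of the surviving points are unaffected,
wherever we cut. Now a step function has room, on any interval, for a complete
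description of any other. Given an automorphism $f$, we can therefore climb the
tree along a sequence $x_0 < x_1 < \cdots$, writing down $f(x_n)$ as we pass
from $x_n$ to $x_{n+1}$. The limit of this sequence determines the limit of its
image, with no further reference to $f$. So we can arrange in advance that
exactly one of the two limits is cut.

The ingredients have clear precedents. Defeating an automorphism by a bounded
sequence with unbounded image is also the last step in \cite{AD2}, where
cutting a tree of step functions along an antichain is suggested as a way to
set up a forcing. That tree is due to Dyubina and Polterovich \cite{DP}.
Recording the values of an unknown function along a branch is the idea of
Shelah's simple black box \cite[\S1]{Sh}. There it is used against embeddings
into a given structure, whereas our target is the very tree being defined. I
resolve this circularity with a left-to-right order and a compactness argument
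in the manner of de Bruijn and Erd\H{o}s \cite{dBE}. Finally, gradings are
ruled out by Kurepa's diagonal argument for the tree of well-ordered sets of
reals \cite{Ku}.

\section{Background}
\label{sec:background}

I work in ZFC and use the terminology of \cite{AD2}. A function $\ell$ between
partial orders is \emph{order-preserving} if $x < y$ implies
$\ell(x) < \ell(y)$. A \emph{branch} is a maximal chain.

\begin{definition}
A partial order is a \emph{tree order} if it has a least element and the
predecessors of each point form a chain. It is a \emph{branchwise-real tree} if
in addition any two points have a greatest lower bound (their \emph{meet}) and
each branch is order-isomorphic to an interval of \R.
\end{definition}

\begin{definition}
In a tree order, points $y,z > x$ lie in the same \emph{component above $x$}
when $x < w \leq y,z$ for some $w$. The number of these components is the
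\emph{degree} of $x$. The tree is \emph{uniformly $\kappa$-branching} if all
degrees equal $\kappa$.
\end{definition}

\begin{definition}
A \emph{continuous grading} of a branchwise-real tree $X$ is an
order-preserving $\ell \colon X \to \R$ which maps $[x,y]$ onto
$[\ell(x),\ell(y)]$ whenever $x < y$. If there is one, $X$ is
\emph{continuously gradable}.
\end{definition}

Heights will be measured in the \emph{long ray} $L = \omega_1 \times [0,1)$,
ordered lexicographically. Write $\xi + t$ for $\langle \xi,t \rangle$, and
identify the ordinal $\xi$ with $\xi + 0$. The part of $L$ below $\omega$ is
then the real half-line $[0,\infty)$. We use two standard facts: every
countable subset of $L$ is bounded, and for each $a > 0$ in $L$ the interval
$[0,a]$ is isomorphic to the real unit interval. In particular, bounded subsets
of $L$ have suprema. Limit ordinals are understood to be non-zero.

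\section{How to prune branchwise-real trees}
\label{sec:pruning}

Fix a cardinal $\kappa \geq 2$. All our trees lie inside the following long
version of the tree of \cite{DP}.

\begin{definition}
A function $[a,a') \to \kappa$ on an interval of $L$ is a \emph{step function}
if for each $t \in [a,a')$ it is constant on $[t,s)$ for some $s \in (t,a']$.
Let $U$ be the set of step functions $x \colon [0,a) \to \kappa$ with
$a \in L$, ordered by extension. Call $h(x) = a$ the \emph{height} of $x$.
\end{definition}

A step function may have infinitely many steps. The points below $x$ are its
restrictions $x \restr [0,t)$ for $t \leq h(x)$, so $U$ is a tree order, rooted
at the empty function. The union of a countable chain in $U$ belongs to $U$,
since countable subsets of $L$ are bounded.

Suppose that $x,y \in U$ are incomparable, and let $t$ be the supremum of the
heights of their common lower bounds. Their common restriction to $[0,t)$ is
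their meet. Both are defined at $t$, and $x(t) \neq y(t)$, since otherwise they
would agree a little further. Write $x \lhd y$, and say that $y$ is \emph{to
the right of} $x$, if $x(t) < y(t)$. Being a comparison by first difference,
$\lhd$ is a strict partial order. It relates any two incomparable points, and
if $x \lhd y$ then $x' \lhd y'$ for all $x' \geq x$ and $y' \geq y$.

\begin{definition}
Let $A \subseteq U$ be a set of points whose heights are non-zero ordinals. The
result of \emph{pruning at $A$} is:
\[
X_A = \{x \in U \mid \text{there is no } y \in A \text{ with } y \leq x\}
\]
\end{definition}

\begin{lemma}\label{lem:pruning}
For any such $A$, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{item:room}
If $x \in X_A$ and $\xi \leq h(x) < \xi+1$ for an ordinal $\xi$, then every
extension of $x$ of height less than $\xi+1$ is in $X_A$.
\item\label{item:limits}
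For a countable chain $C \subseteq X_A$ the following are equivalent: $C$ has
an upper bound in $X_A$; $\bigcup C \in X_A$; $\bigcup C \notin A$.
\item\label{item:tree}
$X_A$ is a uniformly $\kappa$-branching tree order. If the heights along each
branch are bounded in $L$, then it is a branchwise-real tree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is no ordinal strictly between $h(x)$ and $\xi+1$.

(2) The set $X_A$ is downwards-closed, and $\bigcup C$ is the least upper bound
of $C$ in $U$. Any point strictly below $\bigcup C$ lies below a member of $C$,
and so is not in $A$.

(3) As $X_A$ is downwards-closed and contains the root, it is a tree order with
meets. Two points above $x \in X_A$ lie in the same component exactly when they
take the same value at $h(x)$, and by \ref{item:room} all $\kappa$ values
occur. Finally, $h$ maps each branch isomorphically onto an initial segment of
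$L$, and a bounded initial segment is isomorphic to a real interval.
\end{proof}

\section{A uniformly branching, rigid branchwise-real tree}
\label{sec:rigid}

It remains to decide where to prune. I treat the continuously gradable tree
first, and the other in Theorem~\ref{thm:ungradable}.

\begin{theorem}\label{thm:gradable}
For every cardinal $\kappa \geq 2$, some uniformly $\kappa$-branching
branchwise-real tree is both rigid and continuously gradable.
\end{theorem}

We begin by letting points of $U$ describe one another. Put
$t_n = 1 - 2^{-n}$, and divide each interval $[\xi,\xi+1)$ into the
\emph{blocks} $I_{\xi,n} = [\xi + t_n, \xi + t_{n+1})$ for $n \in \omega$.

\begin{lemma}\label{lem:codes}
For each block $I$, there is an injection from $U$ into the set of non-constant
step functions on $I$.
\end{lemma}

\begin{proof}
A point of $U$ is determined by its height together with its values at the
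countably many $\xi + q$ in its domain with $q$ rational. Hence
$|U| \leq \cont \cdot \kappa^{\aleph_0} = \kappa^{\aleph_0}$. Now split $I$
into an $\omega$-sequence of consecutive half-open intervals. Assigning $0$ to
the first, $1$ to the second and arbitrary values to the rest gives
$\kappa^{\aleph_0}$ non-constant step functions.
\end{proof}

Fix such an injection for every block $I$, and call the image of $y$ its
\emph{code on $I$}.

\begin{definition}
A point $b \in U$ of height $\xi+1$ \emph{names} $c \in U$ if, for some $N$,
there is a sequence $y_N < y_{N+1} < \cdots$ in $U$ with union $c$ such that
$b \restr I_{\xi,n}$ is the code of $y_n$ on $I_{\xi,n}$ for all $n \geq N$.
\end{definition}

Any two such sequences for $b$ eventually agree, so $b$ names at most one
point. When it exists, denote this point by $b^*$. Let:
\[
D = \{b \in U \mid b^* \text{ exists and } b \lhd b^*\}
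\]
Every member of $D$ has successor height. None is constant on a final segment
of its domain, because codes are non-constant.

We would like to cut $b$ exactly when we do not cut $b^*$. An odd cycle of
names would make this impossible, which is why $D$ contains only points whose
names lead to the right. The next lemma also leaves us free to prune as we wish
at limit heights.

\begin{lemma}\label{lem:alternation}
Let $E \subseteq U$ be any set of points whose heights are limit ordinals.
There is a set $A$ with $E \subseteq A \subseteq E \cup D$ such that for all
$b \in D$:
\begin{equation}\label{eq:alternation}
b \in A \quad\Longleftrightarrow\quad b^* \notin A \tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
Since $E$ and $D$ are disjoint, the sets between $E$ and $E \cup D$ form a copy
of the compact space $2^D$. Each instance of \eqref{eq:alternation} depends on
at most two coordinates, and so defines a closed subset. It therefore suffices
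to satisfy finitely many instances.

List the points concerned as $b_1,\ldots,b_k$ from right to left, so that
$b_i \lhd b_j$ implies $j < i$. Start with the set $E$, and for
$i = 1,\ldots,k$ in turn, add $b_i$ if and only if $b_i^*$ is not yet in the
set. As $b_i \lhd b_i^*$, the point $b_i^*$ is not among $b_i,\ldots,b_k$. So
step $i$ secures \eqref{eq:alternation} for $b_i$, and no later step disturbs
it.
\end{proof}

\begin{lemma}[Diagonal Lemma]\label{lem:diagonal}
If $A$ is as in Lemma~\ref{lem:alternation}, then $X_A$ is rigid.
\end{lemma}

\begin{proof}
Suppose that $f$ is an automorphism of $X_A$ which moves a point $w$. Then some
$x$ is incomparable with $f(x)$. Indeed, if $w$ itself is not such a point,
then we may assume that $w < f(w)$, replacing $f$ by $f^{-1}$ if necessary.
Take $x$ in a component above $w$ which does not contain $f(w)$. Then $x$ is
incomparable with $f(w)$, and hence with $f(x) > f(w)$. Replacing $f$ and $x$
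by $f^{-1}$ and $f(x)$ if necessary, we may assume that $x \lhd f(x)$.

Choose $\xi$ and $N$ with $\xi \leq h(x) \leq \xi + t_N$. Extend $x$ by zeros
to a point $x_N$ of height $\xi + t_N$, and for $n \geq N$ define:
\[
x_{n+1} = x_n \cup \bigl(\text{the code of } f(x_n) \text{ on } I_{\xi,n}\bigr)
\]
Each $x_n$ is an extension of $x$ of height $\xi + t_n$. So it lies in $X_A$ by
Lemma~\ref{lem:pruning}\ref{item:room}, and $f(x_n)$ is defined.

Let $b = \bigcup_n x_n$ and $c = \bigcup_n f(x_n)$. By construction $b$ names
$c$. Moreover $b \lhd c$, since $b \geq x$ and $c \geq f(x)$. Thus $b \in D$
and $b^* = c$, so by \eqref{eq:alternation} exactly one of $b$ and $c$ is in
$A$. By Lemma~\ref{lem:pruning}\ref{item:limits}, exactly one of the sequences
$(x_n)$ and $(f(x_n))$ has an upper bound in $X_A$. This is impossible, as $f$
is an automorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gradable}]
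Let $E$ be the set of all points of height $\omega$, and take $A$ from
Lemma~\ref{lem:alternation}. Every point of $X_A$ has height below $\omega$. So
$X_A$ is a uniformly $\kappa$-branching branchwise-real tree by
Lemma~\ref{lem:pruning}\ref{item:tree}, and $h \colon X_A \to [0,\infty)$ is a
continuous grading. It is rigid by Lemma~\ref{lem:diagonal}.
\end{proof}

The second tree differs only in the choice of $E$.

\begin{theorem}\label{thm:ungradable}
For every cardinal $\kappa \geq 2$, some uniformly $\kappa$-branching, rigid
branchwise-real tree has no order-preserving function into \R. In particular,
it is not continuously gradable.
\end{theorem}

This time we read off one real number from each unit interval, and let a point
survive at a limit height only if these numbers increase. That stops every
branch at a countable height, while leaving room to copy down the values of any
supposed grading.

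\begin{proof}
For $x \in U$ and an ordinal $\xi$ with $\xi + 1 \leq h(x)$, let $m_\xi(x)$ be
the largest $t \in (0,1]$ such that $x$ is constant on $[\xi,\xi+t)$. This
depends only on $x \restr [\xi,\xi+1)$. Let $E$ consist of the points $x$ whose
height is a limit ordinal $\delta$ and for which
$\langle m_\xi(x) \mid \xi < \delta \rangle$ is not strictly increasing. Take
$A$ from Lemma~\ref{lem:alternation}.

A branch of $X_A$ with unbounded heights would contain a point of every
countable limit height, none of them in $E$. The values $m_\xi$ along it would
then form a strictly increasing $\omega_1$-sequence of reals, and there is no
such sequence. So $X_A$ is a uniformly $\kappa$-branching branchwise-real tree
by Lemma~\ref{lem:pruning}\ref{item:tree}, and it is rigid by
Lemma~\ref{lem:diagonal}.

Suppose that $\ell \colon X_A \to \R$ is order-preserving. We may assume that
its values lie in $(0,1)$. We define an increasing sequence
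$\langle x_\xi \mid \xi < \omega_1 \rangle$ in $X_A$ with $h(x_\xi) = \xi$ and
$m_\xi(x_{\xi+1}) = \ell(x_\xi)$, starting from the root.

Given $x_\xi$, extend it to $x_{\xi+1}$ using the value $0$ on
$[\xi, \xi + \ell(x_\xi))$ and the value $1$ on $[\xi + \ell(x_\xi), \xi+1)$.
The new point is not in $E$, as it has successor height, and not in $D$, as it
is constant on a final segment. All points strictly below it are in $X_A$ by
Lemma~\ref{lem:pruning}\ref{item:room}, so $x_{\xi+1} \in X_A$.

At a limit $\delta$, let $x_\delta = \bigcup_{\xi<\delta} x_\xi$. The numbers
$m_\xi(x_\delta) = \ell(x_\xi)$ are strictly increasing, so
$x_\delta \notin E$. Also $x_\delta \notin D$, as it has limit height. Hence
$x_\delta \in X_A$ by Lemma~\ref{lem:pruning}\ref{item:limits}.

Now $\langle \ell(x_\xi) \mid \xi < \omega_1 \rangle$ is a strictly increasing
$\omega_1$-sequence of reals, a contradiction.
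\end{proof}

\section{Open questions}

Theorems~\ref{thm:gradable} and~\ref{thm:ungradable} settle the first question
of \cite[\S6]{AD2}. The others posed there, on automorphism groups,
embeddability and ranks, are not addressed by this article.

The argument also suggests a further question. It uses the Axiom of Choice to
obtain the codes and for the compactness of $2^D$, while the proof in
\cite{AD2} uses it to obtain the colourings. I do not know whether Dependent
Choice would be enough.

\begin{question}
Does $\mathrm{ZF} + \mathrm{DC}$ prove the existence of a uniformly
$2$-branching, rigid branchwise-real tree?
\end{question}

\end{document}
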